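\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Random orders and stationary increments:\\ the coin-tossing order and three problems of Bandt}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Order the integers at random by comparing each of them with its predecessors, from the most recent to the oldest, and tossing a fair coin whenever transitivity leaves the outcome open. Bandt proposed this \emph{coin-tossing order} as a candidate for a stationary order that comes from no process with stationary increments. We prove that it does come from such a process. It is almost surely isomorphic to $\Z$, and the rank difference of two consecutive elements exceeds $k$ with probability of exact order $k^{-1/2}$. We then show that its patterns converge at large delays, and identify the limit through the perturbed Tanaka equation.

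We also answer the three questions with which this candidate was proposed. Order patterns decide whether a process with stationary increments is, up to a random constant, stationary. Some stationary orders with independent patterns come from no process with stationary increments. Finally, a random walk with atomless integrable steps is determined, among processes with stationary increments, by its order and its step law if and only if it is centred.
\end{abstract}

\section{Introduction}

Let $S=(S_n)_{n\in\Z}$ be a real-valued process whose values are a.s.\ distinct, and write $i\prec j$ when $S_i<S_j$. The law of this random order is given by the probabilities of its finite patterns, which are the basic parameters of ordinal time series analysis \cite{BP,BS}. If $S$ is stationary, or more generally has stationary increments, this law is invariant under translations of $\Z$. The goal of this paper is to study the converse passage, from the order to the process.

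For an ergodic stationary process, C.~Bandt and F.~Shiha \cite{BS} proved that the order and the one-dimensional marginal determine the law. Bandt \cite[Section II]{Ba} then stated three open problems, which we rephrase as follows.
\begin{enumerate}[(P1)]
\item Can one tell from the pattern probabilities whether a process is stationary or only has stationary increments?
\item Which examples are there of stationary orders that come from neither kind of process? In particular, is the coin-tossing order one of them?
\item Is a process with stationary increments determined by its order and by the law of one increment?
\end{enumerate}
The coin-tossing order was introduced in \cite{Ba} as a model of noise built without numerical values. It shares with symmetric random walks their symmetries and the independence of patterns on adjacent time intervals. The patterns of random walks have been studied in \cite{EM,DM,De,MZO}. These works start from the walk and compute or compare pattern probabilities, and we know of no earlier solution of the problems above.

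Our main object is the list of the successive closest approaches to a given element, read backwards from the present, each marked by the side on which it lies. This list is a Markov chain on words. The length of its first run is a reflected random walk, and the deeper marks matter only at the reflection times. We show that the signed length of the first run is a martingale up to a bounded correction. In Section~\ref{sec_rank} we deduce that only finitely many elements lie between two given ones, so that Bandt's candidate is the order of an integer-valued process with stationary increments. In Section~\ref{sec_limit} we obtain its scaling limit. Section~\ref{sec_problems} answers (P1), supplies another example for (P2), and answers (P3) for random walks with integrable steps. We do not give a characterization of all the orders that come from processes with stationary increments.

Several ideas are taken from elsewhere. Our words are the search paths of the move-to-root trees of B.~Allen and I.~Munro \cite{AM}. Choosing coordinates in which the distance between two ordered trajectories is a nonnegative martingale is the method of \cite{DKNP} for random homeomorphisms of the line. The limiting equation of Section~\ref{sec_limit}, and the way of identifying the limit by pathwise uniqueness, appear in the work of J.~Borga and M.~Maazoun \cite{BM} on Baxter permutations. The answer to (P1) is an ordinal form of the characterization of coboundaries by C.~Moore and K.~Schmidt \cite{MS}.

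\section{Preliminaries}

Throughout, a \emph{geometric} variable takes the value $i\geq1$ with probability $2^{-i}$. Its mean and variance are both equal to $2$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

\subsection{Random orders}

An order is always a strict total order $\prec$ on $\Z$. We say that $k$ lies \emph{between} $i$ and $j$ if $i\prec k\prec j$ or $j\prec k\prec i$. The \emph{pattern} at times $t_1<\dots<t_q$ is the permutation formed by the ranks of $t_1,\dots,t_q$ among themselves. A random order is \emph{stationary} if its law is invariant under translations of $\Z$. Stationary objects indexed by the positive integers extend uniquely in law to $\Z$, so nothing is lost by working on $\Z$.

Suppose that two stationary sequences each define an order, equivariantly under translations, and that the two orders have the same law. Sampling the order first, and then the two sequences independently given the order, produces a jointly stationary pair with the same order. We call this \emph{coupling over the order}.

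\subsection{Processes with stationary increments}

All processes are assumed to have a.s.\ distinct values. A process with stationary increments is normalized by $S_0=0$, and we put $X_n:=S_n-S_{n-1}$. We realize $\omega=(X_n)_{n\in\Z}$ on its canonical space, with shift $\theta$. The skew product
\[\Theta(\omega,x):=(\theta\omega,\,x-X_1)\]
preserves the measure $\P\otimes\dd x$. We refer to \cite[Chapter 2]{Aa} for the theorems of Birkhoff and Hopf in infinite measure. The next fact is classical, and we recall the argument.

\begin{lemma}\label{lem_erg}
If $S$ is a recurrent random walk with atomless step law, then $\Theta$ is ergodic.
\end{lemma}

\begin{proof}
Let $f(\omega,x)=e^{-|x|}/2$ and $\mathbb Q=f\cdot(\P\otimes\dd x)$. By recurrence, $\sum_{k\geq0}f\circ\Theta^k=\infty$ a.e. Hopf's theorem then shows that, for bounded $F$, the ratio $\sum_{k\leq n}(Ff)\circ\Theta^k/\sum_{k\leq n}f\circ\Theta^k$ converges to the conditional expectation of $F$ under $\mathbb Q$ given the invariant sets.

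Let $F$ depend on $x$ and on finitely many increments. Dropping finitely many terms shows that the limit is a function of $x$ and $(X_k)_{k\geq1}$. Using $\Theta^{-1}$, it is also a function of $x$ and $(X_k)_{k\leq0}$. By independence it depends on $x$ alone, and by density so does every bounded invariant function. The a.e.\ periods of such a function form a closed subgroup of $\R$ which carries the step law. This subgroup is uncountable, hence equal to $\R$.
\end{proof}

\subsection{The perturbed Tanaka equation}

Let $(A,B)$ be a planar Brownian motion with unit variances and correlation $-1/2$. For $s\geq0$, consider the equation
\begin{equation}\label{eq_sde}
Z^s_t=\int_s^t\one_{\{Z^s_u>0\}}\,\dd A_u-\int_s^t\one_{\{Z^s_u\leq0\}}\,\dd B_u,\qquad t\geq s.
\end{equation}
V.~Prokaj \cite{Pr} proved pathwise uniqueness for $\dd Y=\operatorname{sgn}(Y)\,\dd W+\lambda\,\dd W'$, where $W,W'$ are independent standard Brownian motions and $\lambda\neq0$. Equation \eqref{eq_sde} has this form, with $Y=2Z^s$, $W=A+B$ and $\lambda W'=A-B$. The Yamada--Watanabe theorem therefore gives:

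\begin{proposition}\label{prop_prokaj}
Any solution of \eqref{eq_sde}, in a filtration in which $(A,B)$ is a Brownian motion, is a fixed measurable function of $(A,B)$.
\end{proposition}

We will also use the following special case of \cite[Theorem 2.2]{KP}.

\begin{proposition}\label{prop_kp}
For each $N$, let $M^N$ be a vector of martingales started at $0$ and $H^N$ a vector of adapted c\`adl\`ag processes. Assume that $\sup_N\E|M^N_t|^2<\infty$ for all $t$, and that $(H^N,M^N)$ converges in law to a continuous process $(H,M)$. Then the integrals $\int H^N_-\,\dd M^N$, taken coordinate by coordinate, converge to $\int H\,\dd M$, jointly with $(H^N,M^N)$.
\end{proposition}

\section{Definitions and notation}

\subsection{The coin-tossing order}

Let $(\eta_n(i))_{n\in\Z,\,i\geq1}$ be independent uniform signs, called the \emph{coins}, and let $\F_n=\sigma(\eta_k,\ k\leq n)$. To order an interval $\{m,\dots,m'\}$, insert its elements in increasing order of time. The element $n$ is compared successively with $n-1,n-2,\dots,m$. A comparison is \emph{free} if its outcome does not follow by transitivity from those already made. If the $i$-th free comparison of $n$ is with $k$, we declare
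\[k\succ n\ \text{ if }\eta_n(i)=+,\qquad k\prec n\ \text{ if }\eta_n(i)=-.\]
By induction on $n$, these orders are compatible under restriction. They define the \emph{coin-tossing order} on $\Z$. It is stationary, and its restriction to $\{m,\dots,m'\}$ is a function of $\eta_{m+1},\dots,\eta_{m'}$.

The comparison of $n$ with $k<n$ is free exactly when no element of $\{k+1,\dots,n-1\}$ lies between them. Hence, as in \cite{Ba}, a permutation $\pi$ occurs at consecutive times with probability
\begin{equation}\label{eq_weight}
2^{-e(\pi)},
\end{equation}
where $e(\pi)$ counts the pairs of points of the graph of $\pi$ that span an axis-parallel rectangle containing no other point. In particular, this probability is invariant under time reversal and under $\pi\mapsto\pi^{-1}$.

\subsection{The word of marked records}

A \emph{word} is a non-constant infinite sequence $w=(w(i))_{i\geq1}$ of signs, which we identify with $\pm1$. We denote by $a(w)$ the length of its first run of equal letters, and we set
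\[z(w):=w(1)\,a(w).\]
The word $\Phi_i(w)$ is obtained by deleting, among the first $i-1$ letters, those equal to $w(i)$, and then adding a letter $w(i)$ in front. A \emph{word chain} is an adapted sequence satisfying
\[w_{n+1}=\Phi_{i_{n+1}}(w_n),\qquad i_{n+1}:=\min\{i:\ \eta_{n+1}(i)\neq w_n(i)\}.\]
Given $\F_n$, the index $i_{n+1}$ is geometric.

Fix $m\leq n$. An element $k\in\{m+1,\dots,n\}$ is a \emph{record} for $m$ at time $n$ if no element of $\{k+1,\dots,n\}$ lies between $k$ and $m$. List the records as $k_1>\dots>k_p$, and give $k_l$ the mark $s_l=+$ if $k_l\succ m$, and $s_l=-$ otherwise. We define
\[w^m_n:=(s_1,\dots,s_p,-,+,+,+,\dots).\]
Thus $n\succ m$ if and only if $w^m_n$ begins with $+$.

\begin{lemma}\label{lem_word}
\begin{enumerate}[\upshape(i)]
\item For each $m$, the sequence $(w^m_n)_{n\geq m}$ is a word chain.
\item If $m\prec m'$, then $z(w^m_n)\geq z(w^{m'}_n)$ for all $n\geq\max(m,m')$.
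\end{enumerate}
\end{lemma}

\begin{proof}
(i) As long as the coins of $n+1$ agree with $w^m_n$, the elements $n+1$ and $m$ are on the same side of every element examined. The free comparisons are therefore with $k_1,\dots,k_p$, and then with $m$. Let $i$ be the first index of disagreement. At time $n+1$, the element $n+1$ becomes a record, and an old record $k$ is lost exactly when $n+1$ lies between $k$ and $m$.

Suppose $i\leq p$ and, for instance, $s_i=+$. Then $n+1$ is above $k_i$, and below every $k_l$ with $l<i$ and $s_l=+$. The records marked $+$ are decreasing for $\prec$ along the list. So the new mark is $+$, and the lost records are those with $l<i$ and $s_l=+$. The case $s_i=-$ is symmetric.

If $i=p+1$, then $n+1$ lies below $m$ and above all the records marked $-$, which are lost. If $i>p+1$, then $n+1$ lies above $m$ and below all the records marked $+$, which are lost. In each case $w^m_{n+1}=\Phi_i(w^m_n)$.

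(ii) By (i), $\P(n+1\succ m\,|\,\F_n)=\sum_i2^{-i}\one_{\{w^m_n(i)=+\}}$. On words ending with an infinite string of $+$, this sum is strictly increasing for the lexicographic order. Hence $m\prec m'$ implies $w^m_n\geq w^{m'}_n$ lexicographically, and $z$ is nondecreasing for that order.
\end{proof}

\paragraph*{Resets}
Consider a word chain started at time $0$, and put $a_n=a(w_n)$. Step $n+1$ is a \emph{reset} if $i_{n+1}>a_n$, and $j=i_{n+1}-a_n$ is then its \emph{depth}. Given $\F_n$ and the occurrence of a reset, the depth is geometric. A step that is not a reset changes only the length of the first run, which becomes $a_n+2-i_{n+1}\geq2$. After a reset the first run has length $1$. Thus
\begin{equation}\label{eq_lindley}
a_{n+1}=\max(a_n+2-i_{n+1},\,1).
\end{equation}
A reset of depth $1$ always changes the first letter. Let $K_n$ be the number of resets up to time $n$, and $\sigma_k$ the first letter just after the $k$-th reset.

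\begin{lemma}\label{lem_reset}
The processes $a_n-K_n$ and $z(w_n)-\sum_{k\leq K_n}\sigma_k$ are martingales. There are a.s.\ infinitely many resets, and if $a_0=1$ then $c\sqrt n\leq\E a_n\leq C\sqrt n$ for $n\geq1$.
\end{lemma}

\begin{proof}
The variable $a_n+2-i_{n+1}$ has conditional mean $a_n$. On a reset it equals $2-j$, which has mean $0$. Replacing it by $0$ on a reset therefore keeps its mean, and this proves both martingale properties. By \eqref{eq_lindley}, $a_n-1$ is a centred random walk with finite variance, reflected at $0$. It visits $0$ infinitely often, and when started from $0$ it has at time $n$ the law of the maximum of the unreflected walk. The remaining claims follow.
\end{proof}

\section{Representation theorem for the coin-tossing order}\label{sec_rank}

\subsection{Statement of result}

\begin{theorem}\label{th_rank}
Almost surely, there is a unique bijection $R:\Z\to\Z$ with $R_0=0$ such that, in the coin-tossing order,
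\[i\prec j\iff R_i<R_j.\]
The process $R$ has stationary ergodic increments, and for all $n,k\geq1$,
\begin{equation}\label{eq_tail}
\P(|R_n|>k)\leq C\sqrt{n/k},\qquad \P(|R_1|>k)\geq c/\sqrt k.
\end{equation}
Moreover, the inverse bijection $R^{-1}$ has the same law as $R$.
\end{theorem}

In particular, the coin-tossing order is not an example for (P2). Note that a random walk with the step tails \eqref{eq_tail} would be of order $n^2$ at time $n$, whereas $(R_n/n)$ is tight.

\subsection{Proof}

The proof rests on the following property of word chains.

\begin{proposition}\label{prop_harm}
The series $G(w):=\sum_{k\geq1}\E_w\sigma_k$ converges absolutely, and $\gamma:=\sup_w|G(w)|$ is finite. With $h:=z+G$, the process $h(w_n)$ is a martingale for every initial word.
\end{proposition}

We first show that two words with the same beginning have a chance of never being separated.

\begin{lemma}\label{lem_trap}
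Consider two word chains driven by the same coins, whose initial words both begin with $(s,-s)$. There is a stopping index $\tau\in\{1,2,\dots,\infty\}$ for the resets of the first chain such that $z$ takes the same value on both chains at all times before the $\tau$-th reset. If $\tau<\infty$, that step is a reset for both chains. The law of $\tau$ does not depend on the initial words, and
\[p_0:=\P(\tau=\infty)>0,\qquad \E(\tau;\ \tau<\infty)<\infty.\]
\end{lemma}

\begin{proof}
For the first chain, let $b_k$ be the length of the first run just before the $k$-th reset, and $j_k$ the depth of that reset. By \eqref{eq_lindley} the pairs $(b_k,j_k)$ are i.i.d., with a law that does not depend on the words. Moreover $j_k$ is geometric and independent of $b_k$, and $\P(b_k\geq2)>0$. Put
\[\xi_k:=\min(b_k,2)\one_{\{j_k=1\}}-(j_k-2)^+,\qquad \tau:=\inf\{k\geq1:\ j_k>1+\xi_1+\dots+\xi_{k-1}\}.\]

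Suppose that just after reset $k-1$ the words are $(s',v)$ and $(s',v')$, where $v$ and $v'$ begin with $-s'$ and agree in their first $\ell\geq1$ letters. Until the next reset the two first runs evolve identically and $v,v'$ do not change. That reset is simultaneous. If $j_k\leq\ell$, both chains use the same index, so their new first letters agree. We count the common letters that follow.
\begin{itemize}
\item If $v(j_k)=-s'$, the old run of $b_k$ letters is kept, and at most $j_k-1$ letters of $v$ are deleted.
\item If $v(j_k)=s'$, then $j_k\geq2$. The old run is deleted, together with at most $j_k-2$ letters of $v$.
\end{itemize}
In both cases at least $\ell+\xi_k$ common letters follow the first one. Initially we may take $\ell=1$, so induction proves the assertion on the two chains.

Now $\E\xi_1=\frac12\E\min(b_1,2)-\frac12>0$. For small $\lambda>0$ we thus have $\rho:=\E e^{-\lambda\xi_1}<1$ and $\E e^{\lambda j_1}<\infty$, whence
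\begin{equation}\label{eq_chernoff}
\P(j_k>L+\xi_1+\dots+\xi_{k-1})\leq Ce^{-\lambda L}\rho^{k-1}.
\end{equation}
Taking $L=1$ gives $\E(\tau;\ \tau<\infty)<\infty$. With probability $2^{-L}$ the first $L$ depths equal $1$, and then $\tau>L$ and $\xi_1+\dots+\xi_L\geq L$. Given this event, \eqref{eq_chernoff} bounds the probability that $\tau<\infty$ by $Ce^{-\lambda L}/(1-\rho)$. This is less than $1$ for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_harm}]
First let $w$ begin with $(s,-s)$. With probability $1/4$ the first index is $2$, and the word becomes $(-s,s,-s,\dots)$. The next reset then produces the first letter $s$ if its depth is $1$, and $-s$ if its depth is $2$. Hence $\sigma_2$ takes each value with probability at least $1/16$.

We couple the chains started from $w$ and from $-w$, observed at their resets, in successive rounds. In a round, each chain first makes two resets, independently of the other. If the first letters then differ, the round ends. If they agree, the chains use the same coins up to and including the $\tau$-th further reset, as in Lemma~\ref{lem_trap}, and the round ends there.

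Given the past, a round lasts forever with probability at least $p_0/16$. The expected number of resets in a round after which the first letters differ is at most $2+\E(\tau;\ \tau<\infty)$. Writing $\sigma'_k$ for the letters of the second chain, we get
\[\sum_{k\geq1}\P(\sigma_k\neq\sigma'_k)\leq\frac{16}{p_0}\big(2+\E(\tau;\ \tau<\infty)\big).\]
By symmetry $\E\sigma'_k=-\E\sigma_k$, so $|\E_w\sigma_k|\leq\P(\sigma_k\neq\sigma_k')$. This bounds $\sum_k|\E_w\sigma_k|$ uniformly over words with $a(w)=1$. For any other word, conditioning on the first reset increases the bound by at most $1$.

Finally, let $\mathcal R$ be the event that the first step is a reset. The Markov property and Lemma~\ref{lem_reset} give respectively
\[G(w)=\E_wG(w_1)+\E_w(w_1(1);\ \mathcal R),\qquad \E_wz(w_1)=z(w)+\E_w(w_1(1);\ \mathcal R).\]
Hence $\E_wh(w_1)=h(w)$.
\end{proof}

\paragraph*{Elements between two given ones}
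For $n\geq1$, let $N_n$ be the number of times $t>n$ that lie between $0$ and $n$ in the order.

\begin{proposition}\label{prop_between}
For all $n,k\geq1$, we have $\P(N_n\geq k)\leq C\sqrt{n/k}$.
\end{proposition}

\begin{proof}
We work conditionally on $\F_n$, and write $\{0,n\}=\{m,m'\}$ with $m\prec m'$. For $t\geq n$, set
\[D_t:=z(w^m_t)-z(w^{m'}_t),\qquad M_t:=h(w^m_t)-h(w^{m'}_t)+2\gamma.\]
By Lemma~\ref{lem_word} and Proposition~\ref{prop_harm}, $M$ is a martingale and $0\leq D_t\leq M_t\leq D_t+4\gamma$.

We also have $D_{t+1}\leq D_t+2$. If the first letters differ, this holds because each first run grows by at most $1$. Suppose they agree, with run lengths $a'\leq a$, and let $i$ be the index used by the word with run length $a$. If $i\leq a'$, then $D$ does not change. If $a'<i\leq a$, then $D_{t+1}\leq(a+2-i)+1\leq D_t+2$. If $i>a$, both chains are reset and $D_{t+1}\leq2$.

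For $L\geq1$, let $T$ be the first $t\geq n$ with $D_t\geq L$. When $T>n$, the martingale stopped at $T$ is bounded by $L+2+4\gamma$. In all cases we obtain
\begin{equation}\label{eq_mart}
\P(T<\infty\,|\,\F_n)\leq\frac{M_n}L,\qquad \E\Big(\sum_{n\leq t<T}(M_{t+1}-M_t)^2\,\Big|\,\F_n\Big)\leq(L+2+4\gamma)M_n.
\end{equation}

A time $t>n$ lies between $m$ and $m'$ exactly when $w^m_t$ begins with $+$ and $w^{m'}_t$ begins with $-$. Fix an integer $r\geq4\gamma+4$. Call such a time \emph{wide} if one of the two first runs has length at least $r$, and \emph{narrow} otherwise.

\medskip\noindent\textbf{Claim 1:} At a wide time $t$, we have $\E((M_{t+1}-M_t)^2\,|\,\F_t)\geq2^{-r}$.

Choose a word whose first run has length at least $r$. With probability $2^{-r}$ it uses the index $r$, and the other word then uses the index $1$. The run lengths change by $2-r$ and by $1$. So $D$ changes by $3-r\leq-4\gamma-1$, and $M$ decreases by at least $1$.

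\medskip\noindent\textbf{Claim 2:} The conditional expectation of the number of narrow times is at most $2^{2r+1}/p_0$.

At a narrow time $t$, each word has a $+$ among its first $r$ letters. If $\eta_{t+1}$ begins with $r$ letters $-$, a $+$ is added in front of each word and nothing is deleted. If in addition $\eta_{t+2}$ begins with $r+1$ letters $+$, both words begin with $(-,+)$ at time $t+2$. By Lemma~\ref{lem_trap} their first letters then agree forever with probability at least $p_0$. Each narrow time is therefore the last one with conditional probability at least $2^{-2r-1}p_0$, which proves the claim.

\medskip
By \eqref{eq_mart} and the two claims, the number of wide or narrow times before $T$ has conditional mean at most $CL(M_n+1)$. Markov's inequality gives
\[\P(N_n\geq k\,|\,\F_n)\leq\frac{M_n}L+\frac{CL(M_n+1)}k.\]
Take $L=\sqrt k$. Since $M_n\leq a(w^0_n)+1+4\gamma$, Lemma~\ref{lem_reset} gives $\E M_n\leq C\sqrt n$, and the result follows.
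\end{proof}

\begin{proof}[Proof of Theorem \ref{th_rank}]
By time reversal and stationarity, the number of negative times between $0$ and $n$ has the same law as $N_n$. So by Proposition~\ref{prop_between}, a.s.\ only finitely many elements lie between any two. Each chain $w^m$ has infinitely many resets of depth $1$, so the order has no largest and no smallest element. It is therefore isomorphic to $\Z$, and the isomorphism is unique once $R_0=0$ is imposed.

The increments of $R$ are an equivariant function of the coins, hence stationary and ergodic. Furthermore $|R_n|$ is at most $n$ plus the sum of two variables distributed as $N_n$. This gives the upper bound in \eqref{eq_tail} for $k\geq2n$, and the bound is trivial for smaller $k$.

We turn to the lower bound. By time reversal, $t$ lies between $0$ and $1$ with the same probability as $0$ lies between $t-1$ and $t$. For $t\geq2$, the latter event says that the first letter of $w^0$ changes at step $t$. This happens at every reset of depth $1$. By Lemma~\ref{lem_reset}, there is thus $c_1>0$ such that, for large $n$,
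\[\E\min(N_1,n)\geq\sum_{t=2}^{n+1}\P(t\text{ lies between }0\text{ and }1)\geq\tfrac12\big(\E a(w^0_{n+1})-\E a(w^0_1)\big)\geq c_1\sqrt n.\]
On the other hand, Proposition~\ref{prop_between} gives $\E\min(N_1,n)\leq C\sqrt k+n\,\P(N_1>k)$. Taking for $n$ a large fixed multiple of $k$ yields $\P(N_1>k)\geq c/\sqrt k$, and $|R_1|\geq N_1$.

Finally, let $\pi_n$ be the pattern at times $1,\dots,n$, and let $J$ be independent and uniform on $\{1,\dots,n\}$. For fixed $l$, with probability tending to $1$, all the elements between $J$ and $J+l$ belong to $\{1,\dots,n\}$. Hence $l\mapsto\pi_n(J+l)-\pi_n(J)$ converges to $R$ in finite-dimensional distributions. These maps are injective and $R$ is onto, so their inverses $l\mapsto\pi_n^{-1}(\pi_n(J)+l)-J$ converge to $R^{-1}$. By \eqref{eq_weight}, the pairs $(\pi_n^{-1},\pi_n(J))$ and $(\pi_n,J)$ have the same law. So do $R^{-1}$ and $R$.
\end{proof}

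\section{Convergence in distribution of the patterns at large delays}\label{sec_limit}

The bounded correction of Proposition~\ref{prop_harm} also determines the coin-tossing order on large scales.

\begin{theorem}\label{th_limit}
Let $0\leq t_1<\dots<t_q$. As $N\to\infty$, the pattern of the coin-tossing order at times $\lfloor Nt_1\rfloor,\dots,\lfloor Nt_q\rfloor$ converges in law to the pattern defined by
\[t_i\prec t_j\iff Z^{t_i}_{t_j}>0\qquad(i<j),\]
where the processes $Z^{t_i}$ solve \eqref{eq_sde} with the same $(A,B)$.
\end{theorem}

In particular, the probability of any pattern at times $0,d,\dots,(q-1)d$ has a limit as the delay $d$ tends to infinity. By Brownian scaling, the limiting order is self-similar. When $(A,B)$ is conditioned to be an excursion in the quadrant, the same flow defines the Baxter permuton \cite{BM}.

Let $I_n^+$ (resp.\ $I_n^-$) be the position of the first letter $-$ (resp.\ $+$) in $\eta_n$, and put $\alpha_n=2-I^+_n$ and $\beta_n=2-I^-_n$. The pairs $(\alpha_n,\beta_n)$ are i.i.d.\ and centred, with variances $2$. Their covariance is $-1$, because $(I_n^+-1)(I_n^--1)=0$. The theorem is a consequence of the following lemma.

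\begin{lemma}\label{lem_error}
Write $z_n=z(w^0_n)$. Then, in probability as $N\to\infty$,
\[\frac1{\sqrt N}\max_{n\leq N}\Big|z_n-\sum_{l=0}^{n-1}\big(\one_{\{z_l>0\}}\alpha_{l+1}-\one_{\{z_l<0\}}\beta_{l+1}\big)\Big|\longrightarrow0.\]
\end{lemma}

\begin{proof}
The expression inside the modulus starts from $-1$ and changes only at resets. Set $\sigma_0=-1$. At the $k$-th reset, say at step $l+1$, it changes by
\[\sigma_k-\sigma_{k-1}(2-\tilde\jmath_k),\qquad\text{where }\ \tilde\jmath_k:=I^{\sigma_{k-1}}_{l+1}-|z_l|.\]
Given $\F_l$ and the occurrence of a reset, $\tilde\jmath_k$ is geometric. So the sums $\sum_{k\leq K}\sigma_{k-1}(2-\tilde\jmath_k)$ form a martingale in $K$, with increments of variance $2$. By Proposition~\ref{prop_harm}, $\sum_{k\leq K}\sigma_k$ becomes a martingale with bounded increments when we add the value of $G$ just after the $K$-th reset. By Doob's inequality, the maximum of our expression over the first $K$ resets is $O(\sqrt K)$ in $L^2$. Since $\E K_N\leq C\sqrt N$ by Lemma~\ref{lem_reset}, its maximum up to time $N$ is $O(N^{1/4})$ in probability.
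\end{proof}

\begin{proof}[Proof of Theorem \ref{th_limit}]
Define $(A^N_t,B^N_t)=(2N)^{-1/2}\sum_{1\leq l\leq Nt}(\alpha_l,\beta_l)$, and
\[Z^{N,i}_t=(2N)^{-1/2}\,z\big(w^{\lfloor Nt_i\rfloor}_{\lfloor Nt\rfloor}\big)\quad\text{for }t\geq t_i,\]
extended by $0$ before $t_i$. By Donsker's theorem, $(A^N,B^N)$ converges to $(A,B)$. The sum in Lemma~\ref{lem_error} is a martingale whose increments have, given the past, the law of $\alpha_1$ or of $-\alpha_1$. By that lemma and the martingale invariance principle, each $Z^{N,i}$ converges in law to a standard Brownian motion started at time $t_i$.

The vector $(A^N,B^N,Z^{N,1},\dots,Z^{N,q})$ is therefore tight, with continuous limits. Consider a subsequential limit $(A,B,Z^{(1)},\dots,Z^{(q)})$. The independence of future coins from the past passes to the limit, so $(A,B)$ is a Brownian motion in the joint filtration.

Let $\chi_\eps:\R\to[0,1]$ be continuous and equal to $\one_{(0,\infty)}$ outside $[-\eps,\eps]$. By Proposition~\ref{prop_kp}, the processes
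\[\int_{t_i}^t\chi_\eps(Z^{N,i}_{u-})\,\dd A^N_u-\int_{t_i}^t\big(1-\chi_\eps(Z^{N,i}_{u-})\big)\,\dd B^N_u\]
converge jointly with the vector. Replacing $\chi_\eps$ by the indicator produces an error whose second moment is, as $N\to\infty$, at most
\[C\int_{t_i}^t\P(|Z^{(i)}_u|\leq\eps)\,\dd u+o(1).\]
The same bound holds for the limiting integrals. It tends to $0$ with $\eps$, since $Z^{(i)}$ is a Brownian motion. Together with Lemma~\ref{lem_error}, this shows that $Z^{(i)}$ solves \eqref{eq_sde} with $s=t_i$.

Proposition~\ref{prop_prokaj} now identifies the law of the limit, so the whole sequence converges. For $i<j$ the variable $Z^{t_i}_{t_j}$ is a.s.\ nonzero. The signs of the $Z^{N,i}_{t_j}$ therefore converge jointly, and they determine the pattern.
\end{proof}

\section{Orders of general processes with stationary increments}\label{sec_problems}

\subsection{Statement of results}

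For a random order, let $F_n$ be the proportion of the times $1,\dots,n$ that lie between $0$ and $1$. The first result answers (P1).

\begin{theorem}\label{th_P1}
For a process $S$ with stationary increments, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item there is a random variable $Y_0$ such that $(Y_0+S_n)_{n\in\Z}$ is stationary;
\item the order of $S$ has the same law as the order of some stationary process;
\item $\limsup_nF_n>0$ almost surely.
\end{enumerate}
If the increments are ergodic, these conditions fail if and only if $\E F_n\to0$.
\end{theorem}

In the ergodic case the patterns at the three times $0,1,k$, for $k\geq2$, thus suffice. Theorems~\ref{th_rank} and~\ref{th_P1} also show that the coin-tossing order is not the order of a stationary process.

For (P2), let $U$ be a simple symmetric random walk and $V$ an independent standard Gaussian random walk, both indexed by $\Z$. Order the times by the lexicographic order of the pairs $(U_n,V_n)$. Like the coin-tossing order, this order is stationary, is invariant in law under time reversal, and has independent patterns on adjacent intervals.

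\begin{proposition}\label{prop_P2}
This order is not distributed as the order of any process with stationary increments, and in particular not as that of any stationary process.
\end{proposition}

\begin{remark}
If no mixing is required, there is a simpler example. Multiply the sequence $((-1)^t/t)_{t\geq1}$, which appears in \cite{Ba} for another purpose, by a uniform sign. Its order is stationary, but in any process with this order the moduli of the increments are strictly decreasing.
\end{remark}

For (P3), say that $S$ is \emph{determined} if it has the same law as every process $S'$ with stationary increments whose order and first increment have, separately, the same laws as those of $S$. Increasing processes show that this can fail. The next theorem locates the boundary for random walks.

\begin{theorem}\label{th_P3}
\begin{enumerate}[\upshape(i)]
\item If $S$ has integrable stationary increments and $\Theta$ is ergodic, then $S$ is determined.
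\item A transient random walk with atomless step law is not determined.
\end{enumerate}
\end{theorem}

An integrable random walk is recurrent if and only if it is centred. Lemma~\ref{lem_erg} therefore gives:

\begin{corollary}
A random walk with atomless integrable step law is determined if and only if its mean is zero.
\end{corollary}

Our argument does not cover recurrent walks without a mean.

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{th_P1}]
Clearly (i) implies (ii). Let now $Y$ be stationary, and let $\mu$ be the conditional law of $Y_0$ given the invariant sets. Almost surely $\mu$ has no atom. Otherwise the leftmost of its heaviest atoms would be an invariant random value taken with positive probability, and Poincar\'e recurrence would produce ties.

The union of all nondegenerate closed intervals of $\mu$-measure zero is then $\mu$-null, so a.s.\ it does not contain $Y_0$. Hence the open interval with endpoints $Y_0$ and $Y_1$ has positive $\mu$-measure. Birkhoff's theorem, applied to all intervals with rational endpoints, gives
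\begin{equation}\label{eq_liminf}
\liminf_nF_n>0\quad\text{a.s.},\qquad\text{and so}\qquad\liminf_n\E F_n>0.
\end{equation}
In particular (ii) implies (iii).

Next, let $f(x)=(1-|x|)^+$ and
\[g(\omega,x):=\limsup_{n\to\infty}\frac1n\sum_{k=1}^nf(x-S_k).\]
This function is $\Theta$-invariant and $1$-Lipschitz in $x$. By Birkhoff's theorem for $\Theta$ it is integrable, so a.s.\ $g(\omega,\cdot)$ vanishes at infinity. The indicator of a bounded interval is dominated by a finite sum of translates of $f$. Hence $g(\omega,\cdot)\not\equiv0$ whenever $\limsup_nF_n>0$. Under (iii) we can therefore define $x^*(\omega)$ as the smallest maximizer of $g(\omega,\cdot)$. It satisfies $x^*\circ\theta^n=x^*-S_n$, and (i) holds with $Y_0=-x^*$.

Finally, suppose that the increments are ergodic and that (i) fails. The invariant event $\{g(\omega,\cdot)\not\equiv0\}$ then has probability $0$. So $F_n\to0$ a.s.\ and $\E F_n\to0$. The converse follows from \eqref{eq_liminf}.
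\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_P2}]
Suppose that $S$ has stationary increments and this order law. Couple its increments with those of $(U,V)$ over the order. Let $(T_k)_{k\in\Z}$ be the zeros of $U$ in increasing order, with $T_0=0$. The shift by $n$ maps $\{T_1=n\}$ onto $\{T_{-1}=-n\}$, so the shift by $T_1$ preserves the joint law.

The values $S_{T_k}$ are bounded above by $S_n$, for any $n$ with $U_n=1$. Hence $Y_k:=S_{T_k}-\sup_lS_{T_l}$ is a well-defined stationary process. Its order is that of the nondegenerate random walk $(V_{T_k})$. Since $|V_{T_k}|\to\infty$ in probability, this order satisfies $\E F_n\to0$, which contradicts \eqref{eq_liminf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_P3}]
(i) Let $S'$ be as in the definition, and couple $S$ and $S'$ over the order. By ergodicity, for a.e.\ $(\omega,x)$ the sequence $(x-S_n)_{n\in\Z}$ visits every interval with rational endpoints. So the range of $S$ is a.s.\ dense. The increasing map $S_n\mapsto S'_n$ thus has a well-defined Stieltjes measure $M$, which is a Radon measure on $\R$. The time shift replaces $M$ by $M(\cdot+X_1)$.

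Let $\nu(\omega,x)$ be the conditional law of $M(\cdot+x)$ given the increments $\omega$ of $S$. Then $\nu\circ\Theta=\nu$ a.e., so $\nu$ is a.e.\ constant. As it is continuous in $x$, a.s.\ it takes this constant value for every $x$. In other words, $M$ is independent of $S$ and its law is invariant under translations.

It follows that $M$ has a.s.\ no atom at $0$ or at $X_1$. So $|X'_1|$ is the $M$-measure of the interval with these endpoints, and
\[\E\big(|X'_1|\,\big|\,S\big)=\lambda|X_1|,\qquad\text{where }\lambda:=\E M([0,1])\in[0,\infty].\]
Since $X_1$ and $X_1'$ have the same law and $0<\E|X_1|<\infty$, we get $\lambda=1$. The identity $\E\sqrt{|X'_1|}=\E\sqrt{|X_1|}$ is then a case of equality in the conditional Jensen inequality, and it forces $|X'_1|=|X_1|$ a.s. The signs agree because the orders do. By joint stationarity, $S'=S$ a.s.

(ii) Fix $x\neq0$ in the support of the step law. For $\eps>0$, choose disjoint intervals $J_1,J_2\subset(x-\eps,x+\eps)$ of positive mass. Call an index $k$ \emph{good} if
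\[X_k\in J_2,\quad X_{k+1}\in J_1,\quad X_{k-1},X_{k+2}\notin J_1\cup J_2,\quad\text{and}\quad|S_l-S_k|>4\eps\ \text{ for all }l\neq k.\]
We first check that $0$ is good with positive probability when $\eps$ is small. The numbers $x+S_l-S_1$ ($l\geq1$) and $x+S_{-1}-S_l$ ($l\leq-1$) are a.s.\ nonzero, and by transience their moduli tend to infinity. With probability tending to $1$ as $\eps\to0$, they all exceed $5\eps$ in modulus and $X_{-1},X_2\notin(x-\eps,x+\eps)$. This event is independent of $(X_0,X_1)$. Together with $X_0\in J_2$ and $X_1\in J_1$, it makes $0$ good.

Define the stationary sequence $(X'_n)$ by exchanging $X_k$ and $X_{k+1}$ at every good $k$. The exchanged pairs are disjoint. Up to a global translation, this moves each $S_k$ with $k$ good by less than $2\eps$ and leaves the other values fixed. So the order is unchanged. For bounded measurable $f$, stationarity gives
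\[\E f(X'_0)-\E f(X_0)=\E\big(f(X_1)-f(X_0);\ 0\text{ good}\big)+\E\big(f(X_{-1})-f(X_0);\ -1\text{ good}\big)=0,\]
so the law of one increment is unchanged as well.

An exchanged pair is flanked by increments outside $J_1\cup J_2$, and these are never modified. Hence $X'_0\in J_2$ and $X'_1\in J_1$ can occur only if $X_0\in J_2$, $X_1\in J_1$ and $0$ is not good. Therefore
\[\P(X'_0\in J_2,\ X'_1\in J_1)<\P(X_0\in J_2,\ X_1\in J_1),\]
and $S'$ does not have the law of $S$.
\end{proof}

\end{document}
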